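\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ep}{\epsilon}
\newcommand{\fep}{f_\epsilon}
\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\title{Counting Infinite Clusters in the Lightning Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Campbell, Deane and Quas that the Lightning Model has almost surely $0$, $1$ or infinitely many infinite strongly connected clusters. It rests on one local change of the potential, which connects a given box and never closes an edge. The proof needs no probability estimates and works on $\Z^d$ for every $d$, while the original argument is confined to $d=2$. By a separate counting argument we then exclude infinitely many clusters, so that the infinite cluster is unique whenever it exists. We also give a short proof that the planar model does not percolate for tolerance $\ep\le 0.1481$.
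\end{abstract}

\textit{2020 Mathematics Subject Classification}: 60K35, 82B43\medskip

\textit{Keywords:} percolation, directed graphs, strongly connected clusters, uniqueness

\section{Introduction}\label{sec:intro}

This paper concerns the \emph{Lightning Model} of Campbell, Deane and Quas (\cite{CDQ}). The vertices $a$ of $\Z^d$ carry independent potentials $\phi_a$, each uniform on $[0,1]$. Given a tolerance $\ep$, the directed edge from $a$ to a neighbor $b$ is open when $\phi_b<\phi_a+\ep$. Two vertices belong to the same \emph{strong cluster} when each can be reached from the other along open edges.

How many infinite strong clusters are there? The main theorem of \cite{CDQ} (Theorem 4.3 there) says that for $d=2$ and every $\ep>0$, their number is almost surely equal to a constant in $\{0,1,\infty\}$. In Section \ref{sec:number} we give a much shorter proof, valid in every dimension.

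For undirected percolation this trichotomy is due to Newman and Schulman (\cite{NS}): if there are finitely many infinite clusters, one merges them by opening all the edges in a large box. The Lightning Model presents two obstacles. A change of potential that opens some edges may close others, and in a directed graph, opening finitely many edges may create new infinite clusters. In \cite{CDQ}, which contains the only earlier proof we know, the potential is rescaled layer by layer. The chance that this closes no edge is then bounded below, uniformly in the size of the box, through estimates for single edges, corners and sides. This step requires $d=2$. A second transformation disposes of any new infinite clusters.

We keep the scheme of \cite{NS} and two ideas of \cite{CDQ}: lower the potential gradually toward the box, and confine the change to the merged cluster. The difference lies in the transformation. We take a gently sloping function $h$ that is small on the box, and replace $\phi$ by $h$ on the component of $\{h\le\phi\}$ containing the box. (Exchanging two height functions on such a component is a familiar device for random surfaces; compare the cluster swapping of \cite{Sh}.) This closes no edge, whatever $\phi$ may be, so there is nothing to estimate. The altered region is itself strongly connected, so no second transformation is needed.

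The later sections are not used in this proof. In Section \ref{sec:unique} we show that there is at most one infinite strong cluster. Both this and the extension to $d>2$ were left open in \cite{CDQ}. We follow the strategy of Burton and Keane (\cite{BK}), but count by means of dominators in a directed graph and its reverse, a tool from the algorithmic study of strong connectivity (\cite{ILS,GIP}). Uniqueness theorems were obtained recently by Liu, Rolla and Shi (\cite{LRS}) for independent directed edges, through a coupling with undirected percolation, and by Panagiotis and Stauffer (\cite{PS}) for certain undirected models without insertion tolerance. Neither setting includes the Lightning Model. Finally, Section \ref{sec:lower} recovers the explicit non-percolation bound of \cite{CDQ}, with one polynomial taking the place of a $28\times28$ matrix.

\section{Preliminaries}\label{sec:prelim}

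\subsection{Configurations and Clusters}

Fix $d\ge1$ and $\ep>0$. An \emph{edge} is an ordered pair $(a,b)$ of nearest neighbors in $\Z^d$. We write $B_n=\{-n,\dots,n\}^d$ and $\partial B_n=B_n\setminus B_{n-1}$.

\begin{definition}
An \emph{edge configuration} $\omega$ is a set of edges, which we call \emph{open}. Its \emph{clusters} are the classes of the equivalence relation $a\leftrightarrow b$, meaning that there are open directed paths from $a$ to $b$ and from $b$ to $a$.
\end{definition}

Thus ``cluster'' always means strong cluster. Note that an open path between two vertices of a cluster stays inside that cluster.

\begin{definition}
Let $\V=[0,1]^{\Z^d}$, with Lebesgue product measure $\lambda$. For $\phi\in\V$, let $\fep(\phi)$ be the set of edges $(a,b)$ with $\phi_b<\phi_a+\ep$. By the open edges and clusters of $\phi$ we mean those of $\fep(\phi)$, and $N(\phi)$ denotes the number of infinite clusters of $\phi$.
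\end{definition}

\subsection{Ergodicity}

\begin{lemma}\label{lem:const}
$N$ is measurable and almost surely constant.
\end{lemma}

\begin{proof}
The event $\{a\leftrightarrow b\}$ is measurable, as there are countably many finite paths. So is $\{N\ge j\}$, which says that there are $j$ inequivalent vertices, each equivalent to infinitely many others. Since $N$ is translation invariant and the product measure $\lambda$ is ergodic, $N$ is almost surely constant.
\end{proof}

\section{Number of Infinite Clusters}\label{sec:number}

The case $d=2$ of the following statement is the theorem of Campbell, Deane and Quas.

\begin{theorem}\label{thm:main}
For every $d\ge1$ and $\ep>0$, there is $k\in\{0,1,\infty\}$ such that $N=k$ almost surely.
\end{theorem}

We first describe the transformation. Fix $n$, put $\delta=\ep/2$, and let $\rho(a)$ be the lattice distance from $a$ to $B_n$. Given $\phi\in\V$, set
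\[
h_a=\delta\rho(a)+(\phi_a\bmod\delta),
\]
where the remainder is taken in $[0,\delta)$. For neighbors $a$ and $b$ we have $\rho(b)\le\rho(a)+1$, and therefore
\begin{equation}\label{eq:slope}
h_b<\delta\rho(a)+2\delta\le h_a+\ep .
\end{equation}
The set $\{a: h_a\le\phi_a\}$ contains $B_n$ and is contained in $B_m$, where $m=n+\lceil1/\delta\rceil$. Let $D=D(\phi)$ be its connected component, in the undirected lattice, that contains $B_n$. Define
\[
\Psi(\phi)_a=\begin{cases}h_a&\text{if $a\in D$;}\\ \phi_a&\text{otherwise.}\end{cases}
\]
One may picture $\Psi$ as digging a crater with floor $B_n$. It is a measurable map from $\V$ to $\V$, and $\Psi(\phi)\le\phi$.

\begin{lemma}\label{lem:psi}
The map $\Psi$ has the following properties.
\begin{enumerate}
\item Every edge with both ends in $D$ is open in $\Psi(\phi)$.\label{it:inside}
\item Every edge that is open in $\phi$ is open in $\Psi(\phi)$.\label{it:keep}
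\item If $\lambda(A)=0$, then $\lambda(\Psi^{-1}(A))=0$.\label{it:null}
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{it:inside} is \eqref{eq:slope}.

For part \ref{it:keep}, it remains only to consider neighbors $a\in D$ and $b\notin D$, whose new potentials are $h_a$ and $\phi_b$. Since $b$ is adjacent to the component $D$ but not in it, $\phi_b<h_b<h_a+\ep$. So $(a,b)$ is open in $\Psi(\phi)$. If $(b,a)$ is open in $\phi$, then $h_a\le\phi_a<\phi_b+\ep$, so it stays open.

For part \ref{it:null}, note that $\phi-\Psi(\phi)$ belongs to the finite set $T$ of vectors supported on $B_m$ with entries in $\delta\Z\cap[0,1]$. Hence $\Psi^{-1}(A)$ is covered by the sets $(A+t)\cap\V$ with $t\in T$. Each of these is null, because Lebesgue measure on the coordinates in $B_m$ is translation invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k$ be the almost sure value of $N$, and suppose that $k<\infty$. Choose $n$ so that, with positive probability, $B_n$ meets every infinite cluster of $\phi$. By part \ref{it:null} of the lemma, $N(\Psi(\phi))=k$ almost surely. Fix a $\phi$ with both properties, and write $\psi=\Psi(\phi)$.

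By part \ref{it:inside}, $D$ lies in a single cluster $C_*$ of $\psi$. Every infinite cluster of $\phi$ meets $D$, and so lies in $C_*$ by part \ref{it:keep}. Let $C$ be any other cluster of $\psi$. It is disjoint from $D$, so $\psi=\phi$ on $C$, and hence $C$ is contained in a cluster of $\phi$. That cluster is finite, since otherwise it would lie in $C_*$. Thus $C$ is finite, and $k=N(\psi)\le1$.
\end{proof}

\section{Uniqueness of the Infinite Cluster}\label{sec:unique}

We now go beyond the theorem of \cite{CDQ} and exclude the value $\infty$.

\begin{theorem}\label{thm:unique}
For every $d\ge1$ and $\ep>0$, almost surely $N\le1$.
\end{theorem}

The usual Burton--Keane count fails for directed graphs, as explained in \cite[Example 5.2]{CDQ}. If several two-way rays are attached to a long directed cycle, then many different vertices of the cycle separate the rays in the same way. We avoid this by counting only sets that touch the clusters they join.

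\begin{definition}
A finite set $D\subset\Z^d$ is a \emph{junction} of the edge configuration $\omega$ if
\begin{enumerate}
\item each vertex of $D$ can be reached from every other by an open path inside $D$; and
\item by closing some edges with at least one end in $D$, one can obtain a configuration $\omega^D$ in which $D$ meets at least four infinite clusters.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:count}
In any edge configuration $\omega$, a family of pairwise disjoint junctions contained in $B_L$ has at most $2|\partial B_L|$ members.
\end{lemma}

\begin{proof}
For each $D$ in the family, fix $\omega^D$ and four of its infinite clusters that meet $D$. Call these the \emph{arms} of $D$. Paths are open in $\omega$ unless we say otherwise. We use two observations.
\begin{itemize}
\item[(a)] Each arm of $D$ meets $\partial B_L$, and lies in the cluster of $\omega$ that contains $D$.
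\item[(b)] A path avoiding $D$ is also open in $\omega^D$. In particular, any other member of the family lies in a single cluster of $\omega^D$, and so meets at most one arm of $D$.
\end{itemize}

Fix a cluster $S$ of $\omega$ and a vertex $r\in S$, and put $Y=S\cap\partial B_L$. It suffices to show that at most $2|Y|$ members of the family lie in $S$. If $D$ is such a member, at least three of its arms do not contain $r$. In $\omega^D$, each of these either cannot be reached from $r$ or cannot reach $r$. So one of the two alternatives holds for at least two arms. Call $D$ \emph{outward} if the first does, and \emph{inward} if the second does. Reversing all edges exchanges the two notions, so we need only show that at most $|Y|$ members are outward.

For outward $D$, let
\[
Y_D=\{y\in Y:\text{every path from $r$ to $y$ meets $D$}\}.
\]
By (a) and (b), $Y_D$ contains points from two different arms of $D$.

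\begin{claim}
If $D\ne D'$ are outward and $Y_D\cap Y_{D'}\neq\emptyset$, then one of $Y_D$, $Y_{D'}$ is a proper subset of the other.
\end{claim}

To prove this, take $y\in Y_D\cap Y_{D'}$ and a path $\pi$ from $r$ to $y$. We may assume that the first vertex of $\pi$ in $D\cup D'$ belongs to $D$. Then every vertex of $D$ can be reached from $r$ while avoiding $D'$. Since $y\in Y_{D'}$, the last vertex of $\pi$ in $D\cup D'$ must belong to $D'$. So $y$ can be reached from every vertex of $D'$ while avoiding $D$. Since $y\in Y_D$, it follows that every path from $r$ to $D'$ meets $D$. Hence $Y_{D'}\subseteq Y_D$.

By (b), some arm of $D$ contains a point $x\in Y_D$ and is disjoint from $D'$. We can travel from $r$ to $D$, and then within this arm to $x$, without meeting $D'$. Thus $x\notin Y_{D'}$, which proves the claim.

The sets $Y_D$ are therefore distinct, each has at least two elements, and any two are nested or disjoint. Together with the singletons of $Y$, they form a forest under inclusion. This forest has $|Y|$ leaves, and each $Y_D$ has at least two children. So there are at most $|Y|$ sets $Y_D$, as required.
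\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Theorem \ref{thm:main}, we may suppose for a contradiction that $N=\infty$ almost surely. Choose $n$ so that the event $E$ that $B_n$ meets at least four infinite clusters has positive probability, and let $\Psi$ and $m$ be as in Section \ref{sec:number}. Let $J$ be the event that $B_m$ contains a junction. It is measurable, since there are finitely many choices for the junction and for the edges to be closed.

For $\phi\in E$, parts \ref{it:inside} and \ref{it:keep} of Lemma \ref{lem:psi} show that $D(\phi)$ is a junction of $\omega=\fep(\Psi(\phi))$, with $\omega^D=\fep(\phi)$. Hence $E\subseteq\Psi^{-1}(J)$, and part \ref{it:null} gives $\lambda(J)>0$.

Now let $2L+1$ be a multiple of $2m+1$, and tile $B_L$ by translates of $B_m$. Select one junction from each tile that contains one. Applying Lemma \ref{lem:count} and taking expectations, we get
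\[
\lambda(J)\,\frac{|B_L|}{|B_m|}\le2|\partial B_L| .
\]
This is false for large $L$.
\end{proof}

\section{A Lower Bound for Percolation}\label{sec:lower}

The origin \emph{percolates weakly} if infinitely many vertices can be reached from it. The next result is Theorem 3.1 of \cite{CDQ}. As there, we count self-avoiding paths, using the theorem of P\"onitz and Tittmann (\cite{PT}) that the connective constant of $\Z^2$ is less than $2.6792$. In place of the integral operator of \cite{CDQ} we use a classical inclusion--exclusion identity (see \cite{CSV}), whose proof we include. The path probabilities below also arise in Rough Mount Fuji accessibility percolation (see \cite{NK} for that model). We recall the polynomial $Q$ from work of De Armas Bellon and Roberts in that setting, though we cannot give a precise reference, and we claim no novelty for it.

\begin{theorem}
If $d=2$ and $\ep\le0.1481$, then almost surely the origin does not percolate weakly.
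\end{theorem}

\begin{proof}
Increasing $\ep$ only opens edges, so take $\ep=0.1481$. For a fixed self-avoiding directed path with $n$ vertices, let $p_n$ be the probability that all its edges are open, and $q_n$ the probability that all are closed. Set $p_0=q_0=1$. If the potentials along the path are $x_1,\dots,x_n$, all edges are closed exactly when the numbers $x_i-(i-1)\ep$ form a non-decreasing sequence in $[0,1-(n-1)\ep]$. So $q_n=(1-(n-1)\ep)^n/n!$ for $n\le7$, and $q_n=0$ for $n\ge8$.

Fix $n\ge1$. For $1\le j\le n$, let $r_j$ be the probability that the first $j-1$ edges are closed and the others open, and set $r_0=r_{n+1}=0$. The first $j$ potentials are independent of the rest, so $q_jp_{n-j}=r_j+r_{j+1}$ for $0\le j\le n$. Hence $\sum_{j=0}^n(-1)^jq_jp_{n-j}=0$. In other words,
\begin{equation}\label{eq:gf}
\sum_{n\ge0}p_nz^n=\frac1{Q(z)},\qquad\text{where }Q(z)=\sum_{j=0}^7q_j(-z)^j .
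\end{equation}

We check that $Q>0$ on $[0,2.68]$. The numbers $c_j=2.68^jq_j$, for $j=0,\dots,7$, are within $10^{-8}$ of
\begin{gather*}
1,\quad 2.68,\quad 2.60625454,\quad 1.11840968,\\
0.20496963,\quad 0.01296175,\quad 0.00015714,\quad 0.00000004 .
\end{gather*}
In $Q(2.68(1-t))=\sum_jc_j(t-1)^j$, the coefficients of $1,t,\dots,t^6$ are therefore within $2\cdot10^{-6}$ of
\[
0.000010,\ \ 0.066708,\ \ 0.353582,\ \ 0.425007,\ \ 0.142517,\ \ 0.012020,\ \ 0.000157,
\]
and the coefficient of $t^7$ is $c_7>0$. All are positive, so $Q>0$ on $[0,2.68]$.

By Pringsheim's theorem, a power series with non-negative coefficients and finite radius of convergence $R$ is singular at $z=R$. So the series \eqref{eq:gf} has radius of convergence greater than $2.68$, and $p_n=O(2.68^{-n})$. There are $O(2.6792^n)$ self-avoiding paths with $n$ vertices starting at the origin. The probability that one of them is open thus tends to $0$.
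\end{proof}

\section{Open Problems}\label{sec:open}

Our arguments do not settle the following questions.
\begin{enumerate}
\item Is there an infinite strong cluster whenever the origin percolates weakly with positive probability? This is conjectured in \cite{CDQ}.
\item Suppose that a vertex can reach infinitely many vertices, and can be reached from infinitely many. Must it almost surely lie in an infinite strong cluster? For independent directed edges on $\Z^d$ in the supercritical phase, this is proved in \cite{LRS}.
\end{enumerate}

\end{document}
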